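# Reflection symmetries on ıquantum groups of arbitrary Nichols algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We lift the reflections of an arbitrary Nichols algebra to isomorphisms of ıquantum groups, give closed formulas for them, and prove the braid relations. The field, the braiding and the order of the diagram automorphism are unrestricted. The isomorphisms come from an invariance of ıHopf algebras under partial dualization. They apply to the symmetric pairs of Kolb and Yakimov for Nichols algebras, and to versions of these pairs with black nodes.

## 1. Introduction

### 1.1. Background

Lusztig's symmetries of quantum groups [Lus93] have been extended in two directions. The first replaces half of the quantum group by a Nichols algebra. Heckenberger [He10] lifted each reflection of a Nichols algebra of diagonal type to an isomorphism of Drinfeld doubles. This covers quantum supergroups and small quantum groups, and the Weyl group becomes a groupoid. Reflections of general Nichols algebras were constructed in [AHS10] and interpreted as partial dualizations in [HS13a, BLS15].

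The second direction replaces the quantum group by an ıquantum group [Let99, Ko14]; it was opened by Kolb and Pellegrini [KP11]. Using ıHall algebras, Lu and Wang [LW22, Theorem A] obtained automorphisms with closed formulas in quasi-split symmetric Kac–Moody type, assuming that all $c_{i,\tau i}$ are even. Wang and Zhang [WZ23] treated all finite types. Zhang [Z23] treated symmetrizable Kac–Moody types at the nodes which are not adjacent to a black node, and actions on modules were developed in [WZ25]. Shen and Zhang [SZ26] handled the super type sAIII. There are similar symmetries on bosonic extensions [KKOP24].

Kolb and Yakimov [KY20] defined symmetric pairs, without black nodes, for all Nichols algebras of diagonal type and described them by star products. Chen, Lu, Pan, Ruan and Wang [CLPRW1] attached an *ıHopf algebra* to any Hopf algebra with a Hopf pairing, and realized the quasi-split universal ıquantum groups in this way. We know of no earlier construction of reflections in either of these two general settings.

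### 1.2. The goal

We join the two directions. Whenever a reflection of a Nichols algebra exists and is compatible with the diagram automorphism, we lift it to an isomorphism of ıquantum groups. The root system may be infinite, and no presentation of the algebras is needed.

### 1.3. The main results

Let $\mathbb F$ be any field and $\mathbf q=(q_{ij})_{i,j\in I}$ a matrix over $\mathbb F^\times$. Let $\tau$ be a permutation of $I$, of any order, with $q_{\tau i,\tau j}=q_{ji}$. Let $\chi$ be the bicharacter of $\Gamma=\bigoplus_i\mathbb Z\alpha_i$ given by $\mathbf q$, and let $\mathbf f$ be the Nichols algebra, with generators $x_i$, coproduct $u\mapsto u^1\otimes u^2$ and antipode $S_{\mathbf f}$.

The universal ıquantum group $\widetilde{\mathbf U}^\imath(\mathbf q)$ is the ıHopf algebra of $\mathbf f\#\mathbb F\Gamma$ for a pairing $\varphi$; see §5.1. Its product is written $*$, and it is generated by $B_i=x_i$ and $k_\mu$ ($\mu\in\Gamma$). Put $k_i=k_{\alpha_i}$.

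Call $J=\tau J\subset I$ *admissible* if $\operatorname{ad}(\mathbf f_J)x_j$ is finite-dimensional for all $j\notin J$. Its top component is then spanned by an element $y_j=\operatorname{ad}(u_j)x_j$ with $u_j\in\mathbf f_J$. Let $\beta_j$ be the degree of $y_j$, put $\beta_i=-\alpha_i$ for $i\in J$, and put $q'_{ij}=\chi(\beta_i,\beta_j)$.

**Theorem A** (Theorem 5.1). *For every admissible $J$ there is an isomorphism $\mathbf T_J:\widetilde{\mathbf U}^\imath(\mathbf q')\to\widetilde{\mathbf U}^\imath(\mathbf q)$ such that, for $i\in J$ and $j\notin J$,*

$$\mathbf T_J(B_{\tau i})=k_{-\alpha_i}*B_i,\qquad \mathbf T_J(k_i)=q_{ii}^{-1}k_{-\alpha_i},\qquad \mathbf T_J(k_j)=\varphi(y_j,y_{\tau j})\,k_{\beta_j},$$

$$\mathbf T_J(B_j)=\sum\chi(|u_j^2|,\alpha_j)\;\Xi(u_j^1)*B_j*S_{\mathbf f}(u_j^2),\qquad\text{where }\ \Xi(a)=\varphi(a_{(3)},a_{(1)})\,a_{(2)}.$$

The last formula is Lusztig's, with the product replaced by $*$ and the left factor corrected by $\Xi$. For $q_{ij}=v^{d_ic_{ij}}$ and $\tau^2=1$ one recovers the quasi-split symmetries of [LW22, Z23], up to rescaling. Theorem A also applies to Kac–Moody superalgebras with odd reflections, to roots of unity, to positive characteristic and to Borcherds types.

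Theorem A is a case of a result about *Nichols data* $(H,\varphi,Z)$, defined in §3.1. Here $H$ is the bosonization of a Nichols algebra over an arbitrary Hopf algebra, $\varphi$ is a Hopf pairing on $H$, and $Z$ is a suitable $H$-bicomodule algebra. The associated algebra $Z^\imath$ is the ıHopf algebra when $Z=H$.

**Theorem B** (Theorems 3.3 and 4.2, Corollary 4.3). *Every admissible reflection of a Nichols datum is a Nichols datum with an isomorphic algebra $Z^\imath$. Two reduced sequences of reflections which end at the same simple roots give the same isomorphism, after an identification of the two final data. In particular, the relative braid relations hold.*

Other choices of $Z$ produce black nodes. In §6 we define Satake data $(\mathbf q,X,\tau)$ and coideal subalgebras $\mathcal B_{\mathbf c}$ with Letzter's generators. Such an algebra is *flat* if it contains no more of the Levi subalgebra than it should. This holds for the algebras of [Ko14], and for those of [KY20] which have an Iwasawa decomposition.

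**Theorem C** (Theorem 6.3). *Let $\mathcal B_{\mathbf c}$ be a flat coideal subalgebra for a Satake datum $(\mathbf q,X,\tau)$, and let $J\supset X$ be admissible. The reflection at $J$ yields a Satake datum $(\mathbf q',X,\tau)$, a flat coideal subalgebra $\mathcal B_{\mathbf c'}$ for it, and an isomorphism $\mathcal B_{\mathbf c'}\cong\mathcal B_{\mathbf c}$.*

We do not treat proper pre-Nichols algebras or actions on modules. In diagonal type the identification in Theorem B is a rescaling of the generators, and we do not normalize these scalars.

### 1.4. Our approach

Suppose that $H=R\#L$. Transposing the action and the coaction of $L$ on $R$ gives a partial dual $H^\vee=L\ltimes R$. We write the ı-product in terms of $R$ and $L$ and observe that the formula is its own mirror image. Hence $rl\mapsto lr$ is an isomorphism of ıHopf algebras. A reflection is a composite of two such exchanges.

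In Kac–Moody type, [CLPRW2, Theorem A] derives an exchange formula of this shape from the known symmetries. Here the exchange is the definition. The braid relations are proved with coideal subalgebras attached to cones, an idea which goes back to [HS13b].

### 1.5. The organization

Section 2 proves the invariance under partial dualization. Reflections are constructed in Section 3, and the braid relations are proved in Section 4. Section 5 contains the formulas in diagonal type. Section 6 deals with coideal subalgebras and black nodes.

## 2. ıHopf algebras and partial duals

This section shows that the ı-product is unchanged by a partial dualization. Antipodes are assumed bijective, and sums are implicit in Sweedler notation. We use standard facts on Yetter–Drinfeld (YD) modules, bosonization and Nichols algebras from [HS20].

### 2.1. The ı-product

A *Hopf pairing* on $H$ is a bilinear form with $\varphi(1,a)=\varphi(a,1)=\epsilon(a)$ and

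$$\varphi(ab,c)=\varphi(a,c_{(1)})\varphi(b,c_{(2)}),\qquad \varphi(a,bc)=\varphi(a_{(1)},b)\varphi(a_{(2)},c).$$

It satisfies $\varphi(Sa,b)=\varphi(a,Sb)$. Let $Z$ be an $H$-bicomodule algebra, with coactions $\lambda(z)=z_{(-1)}\otimes z_{(0)}$ and $\rho(z)=z_{(0)}\otimes z_{(1)}$. Let $Z^\imath$ be the space $Z$ with the product

$$z*w=\varphi(w_{(1)},z_{(-1)})\,z_{(0)}w_{(0)}.\tag{2.1}$$

This is associative, since both bracketings of $z*w*y$ equal

$$\varphi(w_{(1)},z_{(-2)})\,\varphi(y_{(1)},z_{(-1)})\,\varphi(y_{(2)},w_{(-1)})\;z_{(0)}w_{(0)}y_{(0)}.$$

It is an instance of the L-R twisting of [PV07]. For $Z=H$ it is the ıHopf algebra of [CLPRW1].

The *mirror image* of a structure or formula is obtained by reversing all products and coproducts, exchanging left and right, and transposing all pairings. It replaces $Z^\imath$ by its opposite algebra.

Let $\Sigma$ be a set with a permutation $\tau$. Suppose that $H$ and $Z$ are $\mathbb N\Sigma$-graded, with homogeneous structure maps, and that $\varphi(H_d,H_{d'})=0$ unless $d'=\tau d$. Let $\pi:H\to L=H_0$ and $p:Z\to N=Z_0$ be the projections. Let

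$$R=\{r\in H\mid r_{(1)}\otimes\pi(r_{(2)})=r\otimes1\}$$

be the algebra of right coinvariants.

**Definition 2.1.** We call $(H,\varphi,Z)$ a *graded triple* if:

- (G1) each $R_d$ is finite-dimensional, and $\varphi$ is nondegenerate on $R$;
- (G2) the maps $(1\otimes p)\lambda:Z\to H\,\square_L\,N$ and $(p\otimes1)\rho:Z\to N\,\square_L\,H$ are bijective.

Condition (G2) is automatic for $Z=H$. The left coinvariants are $S(R)=S^{-1}(R)$, so the mirror image of a graded triple is a graded triple.

### 2.2. The transposed structure

Fix a graded triple. Then $R$ is a Hopf algebra in left YD modules over $L$. Its action is $l\triangleright r=l_{(1)}rS(l_{(2)})$, its coaction is $r_{-1}\otimes r_0=\pi(r_{(1)})\otimes r_{(2)}$, and we write its coproduct as $r^1\otimes r^2$. We have $H=R\#L$, with

$$lr=(l_{(1)}\triangleright r)\,l_{(2)},\qquad\Delta(r)=r^1r^2_{-1}\otimes r^2_0.\tag{2.2}$$

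**Lemma 2.2.** *For $r,r',s,s'\in R$ and $l,m\in L$,*

$$\varphi(rl,sm)=\varphi(r,s)\varphi(l,m),\tag{2.3}$$

$$\varphi(rr',s)=\varphi(r,s^1)\varphi(r',s^2),\qquad\varphi(r,ss')=\varphi(r^1,s)\varphi(r^2,s'),\tag{2.4}$$

$$\varphi(l\triangleright r,s)=\varphi(l,s_{-1})\varphi(r,s_0),\qquad\varphi(r,l\triangleright s)=\varphi(r_{-1},l)\varphi(r_0,s).\tag{2.5}$$

*Conversely, take a Hopf pairing on $L$ and a form on $R$ satisfying (2.4), (2.5) and $\varphi(1,r)=\varphi(r,1)=\epsilon(r)$. Then (2.3) defines a Hopf pairing on $R\#L$.*

*Proof.* For $a\in H$ we have $\varphi(r,am)=\varphi(r_{(1)},a)\varphi(\pi r_{(2)},m)=\varphi(r,a)\epsilon(m)$, and likewise $\varphi(am,r)=\varphi(a,r)\epsilon(m)$. With (2.2), these give (2.3)–(2.5).

For the converse, (2.4) and (2.5) give

$$\varphi(rl\,r'l',sm)=\varphi(r,s^1)\,\varphi(l,s^2_{-1}m_{(1)})\,\varphi(r',s^2_0)\,\varphi(l',m_{(2)}).$$

This is the pairing of $rl\otimes r'l'$ with $\Delta(sm)$. The other axiom follows by transposing $\varphi$. ∎

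By (G1) we may define a right action and a right coaction $s\mapsto s_{[0]}\otimes s_{[1]}$ of $L$ on $R$ by

$$\varphi(r,s\triangleleft l)=\varphi(l\triangleright r,s),\qquad\varphi(r,s_{[0]})\,s_{[1]}=r_{-1}\,\varphi(r_0,s).\tag{2.6}$$

Then (2.5) becomes

$$r\triangleleft l=\varphi(l,r_{-1})\,r_0,\qquad l\triangleright r=\varphi(r_{[1]},l)\,r_{[0]}.\tag{2.7}$$

**Lemma 2.3.** *With (2.6) and the same product and coproduct, $R$ is a Hopf algebra in right YD modules over $L$.*

*Proof.* Identify $R_{\tau d}$ with $R_d^*$ by $\varphi$. By (2.4) and (2.6), the product, coproduct, right action and right coaction are the transposes of the coproduct, product, left action and left coaction. The transpose of the left YD condition

$$l_{(1)}r_{-1}\otimes l_{(2)}\triangleright r_0=(l_{(1)}\triangleright r)_{-1}l_{(2)}\otimes(l_{(1)}\triangleright r)_0$$

is the right YD condition

$$(s\triangleleft l_{(2)})_{[0]}\otimes l_{(1)}(s\triangleleft l_{(2)})_{[1]}=s_{[0]}\triangleleft l_{(1)}\otimes s_{[1]}l_{(2)}.$$

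The transpose of the braiding $r\otimes s\mapsto r_{-1}\triangleright s\otimes r_0$ is the right braiding $r\otimes s\mapsto s_{[0]}\otimes r\triangleleft s_{[1]}$. So each axiom to be checked is the transpose of one which holds. ∎

The relations (2.4), (2.6) and (2.7) are stable under taking mirror images. By the mirror image of Lemma 2.2, the right bosonization $H^\vee=L\ltimes R$ is a Hopf algebra with a Hopf pairing, where

$$r\cdot l=l_{(1)}\cdot(r\triangleleft l_{(2)}),\qquad\Delta(r)=r^1_{[0]}\otimes r^1_{[1]}\cdot r^2,\qquad\varphi(l\cdot r,m\cdot s)=\varphi(l,m)\varphi(r,s).\tag{2.8}$$

This is the *partial dual* of $H$; compare [HS13a, BLS15].

### 2.3. The bicomodule algebra

The first map in (G2) identifies $Z$ with $H\,\square_L\,N=R\otimes N$. Thus $R$ is a subalgebra of $Z$, with $\lambda(r)=\Delta(r)$ and $nr=(n_{(-1)}\triangleright r)\,n_{(0)}$ for $n\in N$. The right coaction is recorded by

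$$\psi:R\otimes R\to N,\qquad\psi(s,r)=(p\otimes\varphi(-,r))\,\rho(s).$$

**Lemma 2.4.** *Consider the homogeneous right coactions on $R\otimes N$ which extend the one on $N$ and make $R\otimes N$ a bicomodule algebra. They correspond bijectively to the maps $\psi$ which vanish on $R_d\otimes R_{d'}$ for $d'\ne\tau d$ and satisfy $\psi(1,1)=1$ and*

$$\psi(ss',r)=\psi(s,r^1)\psi(s',r^2),\qquad\psi(s,rr')=\psi(s^1,r)\psi(s^2,r'),\tag{2.9}$$

$$n_{(0)}\,\psi(s,r\triangleleft n_{(1)})=\psi(n_{(-1)}\triangleright s,r)\,n_{(0)},\tag{2.10}$$

$$\lambda\psi(s,r)=s_{-1}\otimes\psi(s_0,r),\qquad\rho\,\psi(s,r)=\psi(s,r_{[0]})\otimes r_{[1]}.\tag{2.11}$$

*The second map in (G2) is bijective if and only if, for each $d$, the matrix $\mathsf M_{ba}=\psi(s_a,r_b)$ is invertible over $N$. Here $(s_a)$ and $(r_b)$ are bases of $R_d$ and $R_{\tau d}$.*

*Proof.* Left $H$-colinear algebra maps $\rho:Z\to Z\otimes H$ correspond to left $L$-colinear algebra maps $\Theta=(p\otimes1)\rho:Z\to N\otimes H$. The inverse correspondence is $\rho(sn)=s^1\Theta(s^2)\rho(n)$. Coassociativity of $\rho$ is equivalent to $(\Theta\otimes1)\rho=(1\otimes\Delta)\Theta$, and it suffices to test this on $R$.

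Homogeneity gives $(1\otimes\pi)\rho(s)=s\otimes1$, so a coaction has $\Theta(R)\subset N\otimes R$. We may therefore write $\Theta(s)=\sum_b\psi(s,r_b)\otimes r^b$, where $\varphi(r^b,r_c)=\delta_{bc}$. The conditions on $\Theta$ translate as follows.

- Multiplicativity on $R$ is the first identity in (2.9).
- The relation $\rho(n)\Theta(s)=\Theta(n_{(-1)}\triangleright s)\rho(n_{(0)})$ is (2.10).
- Left $L$-colinearity is the first identity in (2.11).
- Coassociativity reads
$$\sum_b\Theta(s^1)\,\rho\psi(s^2,r_b)\otimes r^b=\sum_b\psi(s,r_b)\otimes\Delta(r^b).$$
Applying $\pi$ to the middle factor gives the second identity in (2.11). Given that identity, the equation is equivalent to the second identity in (2.9).

Finally, $rl\mapsto r_{-1}l\otimes r_0$ is an isomorphism $H\to L\otimes R$ of left $L$-comodules. Hence $n\otimes rl\mapsto\epsilon(l)\,n\otimes r$ identifies $N\,\square_L\,H$ with $N\otimes R$. Under this identification, $\Theta$ is left multiplication by $\mathsf M$ on columns over $N$. ∎

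Conditions (2.9)–(2.11) are again stable under taking mirror images. So the same $\psi$ makes $Z^\vee=N\,\square_L\,H^\vee=N\otimes R$ into an $H^\vee$-bicomodule algebra. It satisfies (G2), since the mirror image of $\Theta$ is right multiplication by $\mathsf M$ on rows.

If $Z=H$, then $\psi(s,r)$ is $s_{-1}\varphi(s_0,r)=\varphi(s,r_{[0]})r_{[1]}$, and $Z^\vee=H^\vee$.

### 2.4. The exchange isomorphism

**Theorem 2.5.** *The triple $(H^\vee,\varphi,Z^\vee)$ is a graded triple whose left coinvariants are $R$. The map $rn\mapsto n\cdot r$ is an algebra isomorphism $Z^\imath\to(Z^\vee)^\imath$.*

*Proof.* Only the last assertion remains to be proved. We have

$$\lambda(rn)=r^1r^2_{-1}n_{(-1)}\otimes r^2_0n_{(0)},\qquad\rho(sm)=\sum_bs^1\psi(s^2,r_b)m_{(0)}\otimes r^bm_{(1)}.$$

Substituting in (2.1) and using (2.3) and (2.7), we obtain

$$(r\otimes n)*(s\otimes m)=\varphi(m_{(2)},n_{(-2)})\;(r^2\triangleleft m_{(1)})(n_{(-1)}\triangleright s^1)\otimes n_{(0)}\,\psi(s^2,r^1)\,m_{(0)}.\tag{2.12}$$

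The product of $(Z^\vee)^\imath$ is given by the mirror image of this formula. Taking the mirror image interchanges $r^2\leftrightarrow s^1$, $r^1\leftrightarrow s^2$, $n_{(-k)}\leftrightarrow m_{(k)}$ and $\triangleleft\leftrightarrow\triangleright$. It also reverses the products and transposes $\varphi$ and $\psi$. The right side of (2.12) is unchanged. ∎

By symmetry, one can also start from the left coinvariants of a graded triple and turn them into the right coinvariants of a new one.

For $a,b\in N$ and $x\in R$, formula (2.12) gives $a*x*b=\varphi(b_{(1)},a_{(-1)})\,a_{(0)}(x\triangleleft b_{(2)})\,b_{(0)}$. Inverting this yields

$$axb=\varphi(b_{(2)},S^{-1}a_{(-1)})\;a_{(0)}*(x\triangleleft S^{-1}b_{(1)})*b_{(0)}.\tag{2.13}$$

## 3. Reflections of Nichols data

We now apply Theorem 2.5 twice to construct the reflections.

### 3.1. Nichols data

Let $\Gamma$ be a free abelian group with an automorphism $\tau$, and let $\Pi$ be a $\tau$-stable basis. The height of an element of $\Gamma$ is the sum of its coordinates.

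**Definition 3.1.** A *Nichols datum with basis $\Pi$* is an $\mathbb N\Pi$-graded triple $(H,\varphi,Z)$ whose algebra $\mathbf f$ of right coinvariants is generated by the spaces $V_\alpha=\mathbf f_\alpha$ ($\alpha\in\Pi$), each a simple YD module over $H_0$. Its *base* is $(H_0,\varphi,Z_0)$.

A primitive element of height at least $2$ is orthogonal to all products, so it vanishes. Hence $\mathbf f$ is the Nichols algebra of $V=\bigoplus V_\alpha$. By (2.4) and (2.9), the datum is determined by its base, the modules $V_\alpha$, and the restrictions of $\varphi$ and $\psi$ to $V$. By (2.12) and induction on the height, $Z^\imath$ is generated by $Z_0$ and $V$.

Conversely, take a Hopf pairing on $H_0$, finite-dimensional simple YD modules $V_\alpha$, and perfect pairings $V_\alpha\times V_{\tau\alpha}\to\mathbb F$ satisfying (2.5). The braiding is then self-adjoint. So the quantum symmetrizer extends the pairing to $T(V)$, and the radical is the Nichols ideal. This gives a Nichols datum with $Z=H$.

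### 3.2. Admissible subsets

Let $J=\tau J\subset\Pi$. Let $L\subset H$, $N\subset Z$ and $\mathbf f_J\subset\mathbf f$ be the sums of the components with degrees in $\mathbb NJ$. Let $R\subset\mathbf f$ be the right coinvariants of $H\to L$, so that $\mathbf f=R\,\mathbf f_J$. For $\alpha\in\Pi\setminus J$ put $M_\alpha=L\triangleright V_\alpha\subset R$. We call $J$ *admissible* if all $M_\alpha$ are finite-dimensional, and we assume this from now on.

If $R'$ is the algebra generated by the $M_\alpha$, then $R'L$ is a subalgebra containing $H_0$ and $V$. Hence $R'=R$. With (2.3) and the transitivity of cotensor products, this shows that $(H,\varphi,Z)$ is also a graded triple for the coarser grading by $\mathbb N(\Pi\setminus J)$. So Section 2 applies to $(L,N,R)$.

**L 3.2.** *The module $M_\alpha$ is simple as a graded left YD module over $L$, and as a graded right one. It has a unique degree $\beta_\alpha$ of maximal height. The component $Y_\alpha$ of this degree is a simple right YD module over $H_0$. Moreover $M_\alpha=Y_\alpha\triangleleft L$ and $\beta_{\tau\alpha}=\tau\beta_\alpha$.*

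*Proof.* Let $L_+$ be the part of $L$ of positive degree. In a nonzero graded left YD submodule of $M_\alpha$, take a homogeneous $n\ne0$ of minimal height. Then $n_{-1}\otimes n_0\in H_0\otimes M_\alpha$, so $n$ is orthogonal to $L_+\triangleright V_{\tau\alpha}$ by (2.5). Since $M_{\tau\alpha}=V_{\tau\alpha}\oplus L_+\triangleright V_{\tau\alpha}$, we get $n\in V_\alpha$. The submodule therefore contains $V_\alpha$ and equals $M_\alpha$. Simplicity on the right follows by transposition.

Let $Y$ be a component of $M_\alpha$ of maximal height. By (2.6), the right action lowers degrees and the right coaction raises them. So $Y$ is a right YD module over $H_0$. For a nonzero submodule $Y'\subset Y$, the space $Y'\triangleleft L$ is a graded right YD submodule over $L$, and hence is all of $M_\alpha$. Thus $Y'=Y$, and all degrees of $M_\alpha$ lie in $\deg Y-\mathbb NJ$. The last identity holds because $M_\alpha$ and $M_{\tau\alpha}$ are perfectly paired. ∎

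### 3.3. The isomorphism

The set $\Pi'=(-J)\cup\{\beta_\alpha\mid\alpha\in\Pi\setminus J\}$ is a $\tau$-stable basis of $\Gamma$. Let $p_0:Z\to Z_0$ be the projection. For $v\in S(V_\alpha)$, condition (G2) provides a unique $\hat v\in Z_\alpha$ with $(p_0\otimes1)\rho(\hat v)=1\otimes v$. If $Z=H$, then $\hat v=v$.

**Theorem 3.3.** *For admissible $J$ there are a Nichols datum $(H',\varphi,Z')$, with basis $\Pi'$ and the same base, and an algebra isomorphism $\mathbf T_J:Z'^{\,\imath}\to Z^\imath$ with the following properties.*

1. *Its Nichols algebra is the subalgebra $\mathbf f'=S(\mathbf f_J)\cdot R$ of $H^\vee$. We have $V'_{-\tau\alpha}=S(V_\alpha)$ for $\alpha\in J$, and $V'_{\beta_\alpha}=Y_\alpha$ for $\alpha\notin J$.*
2. *$\mathbf T_J$ is the identity on $Z_0$ and on $R$. For $\alpha\in J$ it sends $v\in S(V_\alpha)$ to $\hat v$.*
3. *On $R$, the grading, the YD structure over $H_0$, the form $\varphi$ and the $Z_0$-valued pairing are unchanged. On $S(V_\alpha)$, these structures and the map $v\mapsto\hat v$ depend only on the base and on the modules $V_{\tau^n\alpha}$ with their pairings.*

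*If $Z=H$, then $Z'=H'$.*

*Proof.* Form $H^\vee=L\cdot R$ and $Z^\vee=N\cdot R$. For homogeneous $l$ in $L$ or $N$ and $r\in R$, give $l\cdot r$ the degree $|r|-\tau|l|$.

All structure maps are homogeneous for this grading. Indeed, $r\triangleleft l$ has degree $|r|-\tau|l|$. The $L_\nu$-component of $s_{[0]}\otimes s_{[1]}$ lies in $R_{|s|+\tau\nu}\otimes L_\nu$. The element $\psi(s,r)$ has degree $|s|-\tau^{-1}|r|$ in $N$.

By Lemma 3.2, all degrees lie in $\mathbb N\Pi'$, and the parts of degree zero are $H_0$ and $Z_0$. The left coinvariants of $H^\vee\to H_0$ are $\mathbf f'=S(\mathbf f_J)\cdot R$. The pairing is nondegenerate on $\mathbf f'$ by (2.8). Condition (G2) over $H_0$ follows from (G2) for $Z^\vee$ over $L$ and for $N$ over $H_0$. So $(H^\vee,\varphi,Z^\vee)$ is an $\mathbb N\Pi'$-graded triple.

Since $M_\alpha=Y_\alpha\triangleleft L$, the algebra $H^\vee$ is generated by $H_0$, the $S(V_\alpha)$ with $\alpha\in J$, and the $Y_\alpha$. These last spaces are right YD modules over $H_0$, so they generate $\mathbf f'$. They are simple: for $Y_\alpha$ this is Lemma 3.2, and for $S(V_\alpha)$ use the Hopf isomorphism $S:H\to H^{\rm op,cop}$.

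Now apply the mirror image of Theorem 2.5 to this triple. We get $H'=\mathbf f'\#H_0$, a bicomodule algebra $Z'=\mathbf f'\otimes Z_0$, and an isomorphism $Z'^{\,\imath}\to(Z^\vee)^\imath$. The modules $V'_\gamma$ are transposes of simple modules, so $(H',\varphi,Z')$ is a Nichols datum. Let $\mathbf T_J$ be the composite $Z'^{\,\imath}\to(Z^\vee)^\imath\to Z^\imath$.

The first map sends $g\in\mathbf f'$ to the element $z\in Z^\vee$ with $(p_0\otimes1)\rho(z)=1\otimes g$. This element is $g$ for $g\in R$, and $\hat g$ for $g\in S(V_\alpha)$. The second map is the identity on $R$ and $N$. This proves (1) and (2).

On $R$ the YD structure has been transposed twice, so it is unchanged. The $Z_0$-valued pairing on $R$ is $p_0\psi$ for both data. The structures on $S(V_\alpha)$ are computed in the parts of $H$ and $Z$ generated by the base and the $V_{\tau^n\alpha}$. This proves (3). ∎

To express $\mathbf T_J$ on $Y_\alpha\subset\mathbf f_J\triangleright V_\alpha$ through $*$, take $u\in\mathbf f_J$ and $x\in V_\alpha$. In $\mathbf f\subset Z$ we have $u\triangleright x=u^1(u^2_{-1}\triangleright x)S_{\mathbf f}(u^2_0)$, and (2.13) rewrites this as a sum of $*$-products. In particular

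$$Y_\alpha\subset N*V_\alpha*N.\tag{3.1}$$

If $Z=H$, we can apply (2.13) directly to $u_{(1)}xS(u_{(2)})$. For $u\in L$ and $x\in R$ this gives

$$u\triangleright x=\Xi(u_{(1)})*(x\triangleleft u_{(2)})*S(u_{(3)}),\qquad\Xi(a)=\varphi(a_{(3)},a_{(1)})\,a_{(2)}.\tag{3.2}$$

## 4. Braid relations

In this section we describe the result of a reduced sequence of reflections without reference to the sequence.

### 4.1. Cones

For a submonoid $C\subset\Gamma$, let $H_C=\bigoplus_{\nu\in C}H_\nu$ and

$$H[C]=\{a\in H\mid\Delta(a)\in H\otimes H_C\},\qquad\mathbf f[C]=\mathbf f\cap H[C].$$

Then $H[C]$ is a graded left coideal subalgebra with degrees in $C$. It contains $V_\alpha$ for every $\alpha\in\Pi\cap C$.

**Lemma 4.1.** *Let $J$ be admissible, with $-J\subset C$ and $\mathbb NJ\cap C=\{0\}$. Then $\mathbf f[C]\subset R$ and $\mathbf f'[C]=S(\mathbf f_J)\cdot\mathbf f[C]$.*

*Proof.* For $a\in\mathbf f[C]$, the element $(1\otimes\pi)\Delta(a)$ lies in $H\otimes(L\cap H_C)=H\otimes H_0$. So it equals $a\otimes1$, and $a\in R$.

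For $r\in R$, both $r\in H[C]$ and $r\in H^\vee[C]$ are equivalent to $r^1\otimes r^2\in R\otimes R_C$. In one direction, use (2.2), (2.8) and $C-\mathbb NJ\subset C$. In the other, apply the counit to the $L$-component of $\Delta(r)$.

The algebra $H^\vee[C]$ contains $L$, so it is a left Hopf module over $L$. The fundamental theorem of Hopf modules gives $H^\vee[C]=L\cdot(R\cap H^\vee[C])=L\cdot\mathbf f[C]$. Passing from $H^\vee$ to $H'$ preserves the graded coalgebra $\mathbf f'$. Hence $\mathbf f'[C]=\mathbf f'\cap H^\vee[C]$, and the claim follows. ∎

### 4.2. Independence of the path

A *path* is a sequence of Nichols data with bases $\Pi=\Pi^0,\dots,\Pi^t$, in which the $n$-th datum is the reflection of its predecessor at an admissible $J_n\subset\Pi^{n-1}$. It is *reduced* if $-J_n\subset\mathbb N\Pi^t$ for all $n$.

We use the maps $\mathbf T_{J_n}$ to identify all the algebras along the path with $Z^\imath$. The Nichols algebras $\mathbf f^n$ and their generating modules $V^n_\gamma$ then become subspaces of $Z^\imath$.

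**Theorem 4.2.** *Consider a reduced path. Let $\gamma\in\Pi^t$ and $C=\mathbb N\Pi^t+\mathbb Z\gamma$. Exactly one of the following holds.*

1. *$\gamma\in\mathbb N\Pi$, and $V^t_\gamma=\mathbf f[C]_\gamma$.*
2. *$-\gamma\in\mathbb N\Pi$, and $V^t_{\tau\gamma}$ is obtained from $\mathbf f[C]_{-\gamma}$ by the rule which produces $V'_{-\tau\alpha}$ from $V_\alpha$ in Theorem 3.3.*

*These identifications respect the YD structures and the pairings. Consequently, two reduced paths with the same initial datum and the same final basis have isomorphic final data, by an isomorphism which intertwines the two composites of the maps $\mathbf T_{J_n}$.*

*Proof.* Suppose that $\gamma\notin-J_n$. Each element of $-J_n$ is a primitive vector of $\mathbb N\Pi^t$ different from $\gamma$. So every nonzero element of $-\mathbb NJ_n$ has a positive coordinate at some element of $\Pi^t\setminus\{\gamma\}$. Hence Lemma 4.1 applies, and the factor $S(\mathbf f_{J_n})$ contributes only scalars in the degrees $\pm\gamma$. Thus

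$$\mathbf f^n[C]_{\pm\gamma}=\mathbf f^{n-1}[C]_{\pm\gamma}.\tag{4.1}$$

By Theorem 3.3(3), this equality preserves all the structures.

If $\gamma$ lies in no $-J_n$, then (4.1) gives $V^t_\gamma=\mathbf f^t[C]_\gamma=\mathbf f[C]_\gamma$. This is case (1).

Otherwise $\gamma\in-J_n$ for exactly one $n$. Indeed, if $n<n'$ were consecutive such indices, (4.1) would give $0\ne V^n_\gamma=\mathbf f^{n'-1}[C]_\gamma$. This is impossible because $-\gamma\in\Pi^{n'-1}$.

Applying (4.1) before step $n$ gives $V^{n-1}_{-\gamma}=\mathbf f[C]_{-\gamma}$. Since each $J_m$ is $\tau$-stable, we may apply it to $\tau\gamma$ after step $n$ and get $V^t_{\tau\gamma}=V^n_{\tau\gamma}$. This is case (2).

So the subspaces $V^t_\gamma\subset Z^\imath$, with their YD structures and pairings, depend only on the initial datum and $\Pi^t$. They determine the final datum, and together with $Z_0$ they generate $Z^\imath$. The last assertion follows. ∎

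In particular $V^t_\gamma=V_\gamma$ when $\gamma\in\Pi\cap\Pi^t$. This is the analogue of the identity $T_w(E_i)=E_{w(i)}$.

### 4.3. Rank two

Let $\Phi_+$ be the support of the formal series $\log\sum_\nu(\dim\mathbf f_\nu)e^\nu$, and let $\Phi=\Phi_+\cup-\Phi_+$. Then $\Pi\subset\Phi_+\subset\mathbb N\Pi$, so $\Phi_+$ determines $\Pi$.

The factorizations $\mathbf f=R\,\mathbf f_J$ and $\mathbf f'=S(\mathbf f_J)\cdot R$ show that a reflection at $J$ preserves $\Phi$. They also show that it changes the signs of exactly the elements of $\Phi\cap\mathbb ZJ$. We use the obvious bijection $\Pi\to\Pi'$ to label the $\tau$-orbits along a path.

Let $O_1\ne O_2$ be $\tau$-orbits in $\Pi$, and let $\Lambda=\mathbb Z(O_1\cup O_2)$. Let $m$ be the number of lines spanned by the images of the elements of $\Phi\cap\Lambda$ in $\Lambda/(1-\tau)\Lambda\cong\mathbb Z^2$.

**Corollary 4.3.** *Suppose that $m<\infty$ and that both alternating paths of length $m$ are defined. Then their final data can be identified so that*

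$$\underbrace{\mathbf T_{O_1}\mathbf T_{O_2}\mathbf T_{O_1}\cdots}_m=\underbrace{\mathbf T_{O_2}\mathbf T_{O_1}\mathbf T_{O_2}\cdots}_m.$$

*Proof.* Each step changes the signs of the elements of $\Phi\cap\Lambda$ over one line. Suppose that the first $n$ steps, with $0<n<m$, have changed $n$ different lines. The orbit just reflected now lies in $-\Phi_+$. If the other orbit did too, all $m$ lines would have been changed. So the other orbit lies in $\Phi_+$, and the next step changes a new line.

After $m$ steps the positive system is $(\Phi_+\setminus\Lambda)\cup-(\Phi_+\cap\Lambda)$. Hence both paths are reduced and have the same final basis. Apply Theorem 4.2. ∎

## 5. Closed formulas in diagonal type

Here we prove Theorem A and write out the two cases which occur in [LW22].

### 5.1. The general formula

Let $\mathbf q,\tau,\chi,\mathbf f$ be as in §1.3, and let $H=\mathbf f\#\mathbb F\Gamma$. Thus $k_\mu x_ik_{-\mu}=\chi(\mu,\alpha_i)x_i$ and $\Delta(x_i)=x_i\otimes1+k_i\otimes x_i$. Put

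$$\varphi(k_\mu,k_\nu)=\chi(\nu,\tau\mu),\qquad\varphi(x_i,x_j)=\delta_{j,\tau i}.$$

The hypothesis $q_{\tau i,\tau j}=q_{ji}$ gives (2.5) on the generators. We obtain a Nichols datum with $Z=H$, and we set $\widetilde{\mathbf U}^\imath(\mathbf q)=H^\imath$. For $a\in\mathbf f$ homogeneous,

$$k_\mu*k_\nu=\chi(\mu,\tau\nu)k_{\mu+\nu},\qquad k_\mu*a=k_\mu a,\qquad a*k_\mu=\chi(|a|,\tau\mu)\,ak_\mu.$$

Other nonzero values $e_i=\varphi(x_i,x_{\tau i})$ give an isomorphic algebra. By (2.12), the isomorphism is $ak_\mu\mapsto e^\mu ak_\mu$, where $e^\mu=\prod e_i^{\mu_i}$.

**Theorem 5.1.** *For every admissible $J$, the formulas of Theorem A define an isomorphism $\widetilde{\mathbf U}^\imath(\mathbf q')\to\widetilde{\mathbf U}^\imath(\mathbf q)$. More generally, for homogeneous $z\in R$ and $u\in\mathbf f_J$,*

$$u\triangleright z=\sum\chi(\eta,\tau\eta)\,\chi(\nu,|z|)\;\Xi(u^1)*k_\eta*(z\triangleleft u^2)*S_{\mathbf f}(u^3),\qquad\eta=|u^2|,\ \nu=|u^3|.\tag{5.1}$$

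*Proof.* The module $Y_j$ is simple and $\Gamma$ acts on it by scalars, so $Y_j=\mathbb Fy_j$. For $i\in J$ put $x'_{\tau i}=k_{-\alpha_i}x_i\in S(V_{\alpha_i})$, and for $j\notin J$ put $x'_j=y_j$.

In $H^\vee$, the right coaction of $\mathbb F\Gamma$ on $x'_{\tau i}$ is given by $k_{-\alpha_i}$. By (2.6) and (2.7), its left coaction in $H'$ is given by $k_{-\alpha_{\tau i}}$, and $k_\mu$ acts on it by $\chi(\mu,-\alpha_{\tau i})$. So $H'$ has braiding matrix $\mathbf q'$.

By (2.3), $\varphi(x'_i,x'_{\tau i})=q_{ii}^{-1}$ for $i\in J$. Compose the map of Theorem 3.3 with the above rescaling of the $k_\mu$. This gives an isomorphism with the stated values on $B_{\tau i}$, $k_i$ and $k_j$, which sends $B_j$ to $y_j$.

To prove (5.1), use (3.2) with

$$u_{(1)}\otimes u_{(2)}\otimes u_{(3)}=u^1k_{\eta+\nu}\otimes u^2k_\nu\otimes u^3,\qquad S(u^3)=k_{-\nu}*S_{\mathbf f}(u^3).$$

For $a\in\mathbf f$ and $k=k_\mu$, both $\Xi(ak)$ and $\varphi(k,k)\,\Xi(a)*k$ are equal to $\varphi(k,k)\varphi(a_{(4)},a_{(1)})\varphi(k,a_{(2)})a_{(3)}k$. Therefore

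$$\Xi(u^1k_{\eta+\nu})*k_{-\nu}=\chi(\eta+\nu,\tau\eta)\,\Xi(u^1)*k_\eta.$$

The element $z'=z\triangleleft u^2$ has degree $|z|-\tau\eta$, and

$$(z'\triangleleft k_\nu)*k_{-\nu}=z'k_{-\nu}=\chi(\nu,|z|-\tau\eta)\,k_{-\nu}*z'.$$

These identities give (5.1). For $z=x_j$ only $\eta=0$ contributes, and we get the formula for $\mathbf T_J(B_j)$. ∎

The outer factors in (5.1) are explicit polynomials in the generators. Define $\partial_i$ and $\partial'_i$ by letting $x_i\otimes\partial_ia$ and $\partial'_ia\otimes x_i$ be the corresponding components of $a^1\otimes a^2$. Then, for homogeneous $a\in\mathbf f$,

$$\begin{aligned}ax_i&=a*B_i-\chi(|a|-\alpha_{\tau i},\alpha_{\tau i})^{-1}\,\partial_{\tau i}(a)*k_i,\\ \Xi(ax_{\tau i})&=\Xi(a)*B_{\tau i}+q_{i,\tau i}\,\Xi(\partial'_ia)*k_i.\end{aligned}\tag{5.2}$$

The first line is (2.1). For the second, put $p=\tau i$ and expand $\Delta^{(2)}(x_p)$ in $\Xi(ax_p)$. Two of the three terms add up to $\Xi(a)*x_p$. The third is $\Xi(a_{(1)})\varphi(a_{(2)},x_p)=\Xi(\partial'_i(a)k_i)$.

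### 5.2. Examples

Put $q=q_{ii}$ and $(n)_q=1+q+\dots+q^{n-1}$. The standard identity

$$\partial_i(x_i^n\triangleright x_j)=(n)_q(1-q^{n-1}q_{ij}q_{ji})\;x_i^{n-1}\triangleright x_j$$

shows that $x_i^n\triangleright x_j\ne0$ exactly for $n\le a_{ij}$, where $a_{ij}$ is the least $n\geq0$ with $(n+1)_q(1-q^nq_{ij}q_{ji})=0$. We omit $*$ in the formulas below.

**(1) $J=\{i\}$.** With $a=a_{ij}$,

$$\mathbf T_J(B_j)=\sum_{r+s=a}(-q_{ij})^sq^{\binom s2}\binom as_q\,P_r\,B_j\,Q_s.$$

Here $P_0=Q_0=1$ and $P_1=Q_1=B_i$, and (5.2) gives

$$P_{n+1}=P_nB_i+q\,(n)_q\,P_{n-1}k_i,\qquad Q_{n+1}=Q_nB_i-(n)_{q^{-1}}\,Q_{n-1}k_i.$$

These are rescaled continuous $q$- and $q^{-1}$-Hermite polynomials, which also govern the ıSerre relations [CKY21].

For an odd reflection, take $\tau=1$, $q_{11}=-1$, $q_{12}=q_{21}=t$ and $q_{22}=t^{-2}$, with $t$ generic. Then $q'_{22}=-1$ and $\mathbf T_{\{1\}}(B_2)=B_1B_2-tB_2B_1$. The square of this element is $(1-t^2)k_{\alpha_1+\alpha_2}=\mathbf T_{\{1\}}(k_2)$.

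**(2) $J=\{i,p\}$, where $\tau$ swaps $i$ and $p$, and $q_{ip}=q_{pi}=1$.** Put $a=a_{ij}$ and $b=a_{pj}$, and let

$$z_n=x_p^n\triangleright x_j=\sum_s(-q_{pj})^sq^{\binom s2}\binom ns_qB_p^{n-s}B_jB_p^s.$$

Since $z\triangleleft x_i=\partial_pz$, formula (5.1) with $u=x_i^a$ and $z=z_b$ gives

$$\mathbf T_J(B_j)=\sum_{\substack{r+t+s=a\\ t\le b}}\frac{(a)_q!\,(-q_{ij})^sq^{\binom s2}}{(r)_q!\,(t)_q!\,(s)_q!}\prod_{n=b-t+1}^b(n)_q(1-q^{n-1}q_{pj}q_{jp})\;\;B_i^r\,k_i^t\,z_{b-t}\,B_i^s.$$

Take $q_{ij}=v^{c_{ij}}$ and $\widetilde k_{\tau i}=(v^{-1}-v)k_i$. After multiplication by $(-v)^b/([a]![b]!)$, this is the triple sum for $\mathbf T'_{i,1}(B_j)$ in [LW22, Theorem 6.11(2)].

**Remark 5.2.** Let $q_{ij}=v^{d_ic_{ij}}$ and $\tau^2=1$. By [CLPRW1, Theorem B], $\widetilde{\mathbf U}^\imath(\mathbf q)$ is the usual universal ıquantum group. For an orbit $J$ of finite type, $\mathbf q'$ is $\mathbf q$ after renumbering. By [CLPRW1, Theorem C], $\mathbf T_J$ then agrees up to rescaling with one of the symmetries of [LW22, Z23].

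## 6. Coideal subalgebras and black nodes

In this section we realize coideal subalgebras as algebras $Z^\imath$ and deduce Theorem C. Keep the notation of §5.1, and assume that $\mathbf q$ is symmetric and $\tau^2=1$.

### 6.1. Satake data

Let $X\subset I$ be admissible, with top vectors $y_j$ of degrees $\beta_j$ for $j\notin X$. Define $\theta\in\operatorname{Aut}\Gamma$ by

$$\theta\alpha_i=\alpha_i\quad(i\in X),\qquad\theta\alpha_j=-\beta_{\tau j}\quad(j\notin X).$$

We call $(\mathbf q,X,\tau)$ a *Satake datum* if $\theta$ is an involution preserving $\chi$. There is no condition when $X=\emptyset$. For a Satake diagram of Kac–Moody type the condition holds with $\theta=-w_X\tau$.

The Drinfeld double $\widetilde{\mathbf U}$ is the coalgebra $H^{\rm cop}\otimes H$ with the product

$$(a\otimes a')(b\otimes b')=\varphi(b'_{(3)},a_{(1)})\,\varphi(b'_{(1)},S^{-1}a_{(3)})\;a_{(2)}b\otimes a'b'_{(2)}.$$

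It is generated by $F_i=x_i\otimes1$, $E_{\tau i}=1\otimes x_i$, and the invertible elements $K'_i=k_i\otimes1$ and $K_{\tau i}=1\otimes k_i$. Other values of $\varphi(x_i,x_{\tau i})$ only rescale the $E_i$.

Let $\widetilde{\mathbf U}_X$ be the subalgebra attached to $X$, and $\widetilde{\mathbf U}^0$ the Cartan part. Let $\mathcal B_0$ be generated by $\widetilde{\mathbf U}_X$ and the elements $(K_jK'_{\tau j})^{\pm1}$. For nonzero scalars $c_j$, let $\mathcal B_{\mathbf c}$ be generated by $\mathcal B_0$ and

$$F_j+c_j\,(1\otimes y_j)\,K'_j\qquad(j\notin X).\tag{6.1}$$

In Kac–Moody type $1\otimes y_j$ is a multiple of $T_{w_X}(E_{\tau j})$, so these are Letzter's generators.

Write $\overline{\mathcal B}_{\mathbf c}$, $\overline{\mathcal B}_0$, $\mathbf U_X$ and $\mathbf U^0$ for the images in $\mathbf U=\widetilde{\mathbf U}/(K_iK'_i-1)$. We call $\mathcal B_{\mathbf c}$ *flat* if

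$$\overline{\mathcal B}_{\mathbf c}\cap\mathbf U_X\mathbf U^0=\overline{\mathcal B}_0.$$

For the usual parameters in Kac–Moody type, flatness follows from the basis theorem [Ko14, Proposition 6.2]. For $X=\emptyset$, it follows from condition (c) of [KY20, Theorem A], which is equivalent to the Iwasawa decomposition.

### 6.2. The associated Nichols datum

Grade $H$ by $\Gamma/\mathbb ZX$. Its part of degree zero is $L=\mathbf f_X\#\mathbb F\Gamma$, and $H=R_X\#L$. The algebra $R_X$ is generated by the YD modules $V_j=L\triangleright x_j$. They are simple by Lemma 3.2, since $L$-comodules are automatically $\Gamma$-graded.

The partial dual $H^\vee=L\ltimes R_X$ is generated by $\Gamma$, the $x_i$ ($i\in X$), and $x_j^\vee=y_j\cdot k_{\theta\alpha_j}$. By (2.6)–(2.8),

$$\Delta(x_j^\vee)=x_j^\vee\otimes1+k_{\theta\alpha_j}\otimes x_j^\vee,\qquad k_\mu x_j^\vee k_{-\mu}=\chi(\mu,\theta\alpha_j)\,x_j^\vee.$$

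Its pairing is nondegenerate on the coinvariants for $\mathbb F\Gamma$, so $H^\vee$ is the bosonization of a Nichols algebra of diagonal type. Since $\theta$ preserves $\chi$, there is a Hopf isomorphism

$$\vartheta:H^\vee\to H,\qquad k_\mu\mapsto k_{\theta\mu},\quad x_i\mapsto x_i,\quad x_j^\vee\mapsto x_j.$$

For a right comodule algebra $P$ and a left comodule algebra $Q$ over $L$, let $P\natural Q=(P\otimes Q)^\imath$. Both $L\natural H$ and $H^\vee\natural L$ have the underlying space $L\otimes R_X\otimes L$. By (2.7) and (2.8), the commutation rules between the three factors agree, so the two algebras coincide.

This algebra has a right $H$-coaction from the first description. It has a left $H$-coaction from the second description and $\vartheta$. The two coactions commute because the coproduct of $R_X$ is coassociative, and the two descriptions also give (G2).

Let $Z$ be the span of the elements

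$$xk_\mu\otimes r\otimes x'k_\nu,\qquad x,x'\in\mathbf f_X,\quad r\in R_X,\quad\tau\mu+|r|+\nu\in\mathbb ZX.$$

The class of $\tau\mu+|r|+\nu$ modulo $\mathbb ZX$ is an algebra grading which both coactions preserve. Hence $(H,\varphi,Z)$ is a Nichols datum, with $Z_0\subset L\natural L$.

The part of $Z_0^\imath$ with $\mu,\nu\in\mathbb ZX$ is the ıHopf algebra of diagonal type of [CLPRW1, §2.2]. It has a character $a\otimes b\mapsto\varphi(a,S^{-1}b)$, which kills $x_i\otimes1$ and $1\otimes x_i$. The algebra $Z_0^\imath$ is obtained from this part by adjoining the invertible elements $\kappa_j=k_{-\alpha_{\tau j}}\otimes k_{\alpha_j}$, and conjugation by $\kappa_j$ rescales $x_i\otimes1$ and $1\otimes x_i$.

The commutator of $k_\mu\otimes k_\nu$ and $k_{\mu'}\otimes k_{\nu'}$ is

$$\chi(\theta\mu-\mu,\tau\nu')\,\chi(\theta\mu'-\mu',\tau\nu)^{-1}.$$

It equals $1$, because $\chi(\theta\mu-\mu,\mu')$ is symmetric in $\mu,\mu'$ and depends only on their classes modulo $\mathbb ZX$. So the character extends to a character $\zeta$ of $Z_0^\imath$, with arbitrary nonzero values $\zeta(\kappa_j)$.

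### 6.3. The embedding

For any bicomodule algebra $Z$, the map

$$\delta(z)=z_{(0)}\otimes(z_{(-1)}\otimes z_{(1)})$$

makes $Z^\imath$ a right $\widetilde{\mathbf U}$-comodule algebra; compare [CLPRW1, Theorem A]. Indeed, in $\delta(z)\delta(w)$ the pairing from (2.1) cancels against the factor containing $S^{-1}$.

For the next two lemmas, let $(H,\varphi,Z)$ be *any* Nichols datum over the base $(L,\varphi,Z_0)$ of §6.2 such that $H$ is of diagonal type as in §5.1. Let $Z_1$ be the part of height one. Extend $\zeta$ by zero to $Z_1$, and put $\xi=(\zeta\otimes1)\delta$ on $Z_0\oplus Z_1$.

**Lemma 6.1.** *The map $\xi$ is injective and $\xi(Z_0)=\mathcal B_0$. The element $\xi(x_j)$ has the form (6.1), where $c_j$ is a fixed nonzero multiple of $\zeta(\kappa_j)$.*

*Proof.* The kernel of $\xi$ is a sub-bicomodule on which $\zeta=\epsilon\xi$ vanishes. If it were nonzero, it would meet $Z_0$ by (G2). Since $L$ is pointed, it would then contain some $k_\mu\otimes k_\nu$, on which $\zeta\ne0$. So $\xi$ is injective.

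For $i\in X$, the map $\xi$ sends $x_i\otimes1$ and $1\otimes x_i$ to nonzero multiples of $F_i$ and $E_{\tau i}$. It sends $k_\mu\otimes k_\nu$ to a nonzero multiple of $K'_{\theta\mu}K_{\tau\nu}$. Hence $\xi(Z_0)=\mathcal B_0$.

Next, $\xi(x_j)=F_j+(1\otimes e)K'_j$, where $e=\sum_b\zeta\psi(x_j,r_b)\,r^b\in V_j$. We have $e\ne0$, since $\xi$ is injective and the right coaction on $x_j$ is nontrivial.

By (2.12), $x_j$ commutes with $1\otimes x_i$ for $i\in X$. So $x_ie$ is a multiple of $ex_i$ in $H$, and (2.2) gives $x_i\triangleright e=0$. By (2.6), $e$ is then orthogonal to $V_{\tau j}\triangleleft L_+$, where $L_+$ is the ideal generated by the $x_i$. By Lemma 3.2, $e$ is a multiple of $y_j$.

Finally, (2.11) shows that $\psi(x_j,-)$ has degree one in $\kappa_j$ and degree zero in the other $\kappa_l$. This gives the dependence of $c_j$ on $\zeta$. ∎

**Lemma 6.2.** *The algebra $\mathcal B_{\mathbf c}$ is flat if and only if $\zeta$ extends from $Z_0\oplus Z_1$ to a character of $Z^\imath$. In that case $\xi$ extends to an isomorphism $Z^\imath\to\mathcal B_{\mathbf c}$, and the kernel of $\mathcal B_{\mathbf c}\to\mathbf U$ is generated by its intersection with $\mathcal B_0$.*

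*Proof.* Suppose that the character exists. Then $\xi=(\zeta\otimes1)\delta$ is a homomorphism of comodule algebras, and it is injective as in Lemma 6.1. For $i\in X$ and homogeneous $v\in V_j$, the element $x_i\triangleright v$ is a twisted $*$-commutator of $x_i\otimes1$ and $v$. So $Z^\imath$ is generated by $Z_0$ and the $x_j$, and the image of $\xi$ is $\mathcal B_{\mathbf c}$.

For homogeneous $r\in R_X$, the element $\xi(r)$ is $r\otimes1$ plus terms whose first factor has smaller height. By the triangular decomposition, the image of a homogeneous basis of $R_X$ is linearly independent over $\mathbf U_X\mathbf U^0$ in $\mathbf U$. Since $Z=R_X*Z_0$, this proves flatness and the assertion about the kernel.

Conversely, suppose that $\mathcal B_{\mathbf c}$ is flat. Let $\mathcal A$ be the tensor algebra of the $Z_0^\imath$-bimodule $Z_1$, filtered by the tensor degree. The maps $\delta$, $\zeta$ and $\xi$ extend to algebra maps on $\mathcal A$. The kernel $\mathcal K$ of the surjection $\mathcal A\to Z^\imath$ is a subcomodule with $\mathcal K\cap Z_0=0$. We must show that $\zeta(\mathcal K)=0$.

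Let $h:H\to\mathbb F[t^{\pm1}]$ be the Hopf map with $h(x_i)=0$, $h(k_i)=1$ for $i\in X$, and $h(k_j)=t$ for $j\notin X$. Then $a\otimes b\mapsto h(a)h(Sb)$ is a coalgebra map on $\widetilde{\mathbf U}$. It factors through $\mathbf U$ and is multiplicative on $\widetilde{\mathbf U}_X\widetilde{\mathbf U}^0$.

This map gives a $\mathbb Z$-grading to every comodule. The algebra $\overline{\mathcal B}_0$ lies in degree $0$. On $\operatorname{gr}\mathcal A$ the coaction takes values in $\widetilde{\mathbf U}_X\widetilde{\mathbf U}^0$, and the grading is the tensor degree.

Suppose that $\zeta(\mathcal K)\ne0$. Choose a homogeneous $z\in\mathcal K$ with $\zeta(z)\ne0$ and of minimal filtration degree $n$. Then $n\ge1$, and $z$ has degree $n$. The components of $\delta(z)$ outside $\mathcal K\otimes\widetilde{\mathbf U}_X\widetilde{\mathbf U}^0$ have first factors in $\mathcal K$ of smaller filtration degree, so $\zeta$ kills them.

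Thus the image of $\xi(z)$ in $\mathbf U$ lies in $\overline{\mathcal B}_{\mathbf c}\cap\mathbf U_X\mathbf U^0=\overline{\mathcal B}_0$. It has degree $n\ne0$, so it vanishes. Applying the counit gives $\zeta(z)=0$, a contradiction. ∎

### 6.4. Reflections

**Theorem 6.3.** *Let $(\mathbf q,X,\tau)$ be a Satake datum, let $\mathcal B_{\mathbf c}$ be flat, and let $J\supset X$ be admissible. Define a basis $(\gamma_i)_{i\in I}$ of $\Gamma$ as follows:*

- *$\gamma_i=\alpha_i$ for $i\in X$;*
- *$\gamma_j=-\beta_j$ for $j\in J\setminus X$;*
- *for $j\notin J$, $\gamma_j$ is the lowest degree of $\operatorname{ad}(\mathbf f_J)x_j$ which is congruent to its top degree modulo $\mathbb ZX$.*

*Put $q'_{ij}=\chi(\gamma_i,\gamma_j)$. Then $(\mathbf q',X,\tau)$ is a Satake datum. There are a flat coideal subalgebra $\mathcal B_{\mathbf c'}\subset\widetilde{\mathbf U}(\mathbf q')$ and an isomorphism $\mathbf T_J:\mathcal B_{\mathbf c'}\to\mathcal B_{\mathbf c}$ which is the identity on $\mathcal B_0$. It descends to an isomorphism $\overline{\mathcal B}_{\mathbf c'}\to\overline{\mathcal B}_{\mathbf c}$. These isomorphisms satisfy Theorem 4.2 and Corollary 4.3.*

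*Proof.* By Lemmas 6.1 and 6.2, we can choose $\zeta$ so that it is a character of $Z^\imath$ and $\xi$ is an isomorphism $Z^\imath\to\mathcal B_{\mathbf c}$. Reflect the Nichols datum of §6.2 at the image of $J\setminus X$. We get a datum $(H',\varphi,Z')$ over the same base.

Each $V'_j$ is a simple YD module over $L$, and hence is $\Gamma$-graded. As in the proof of Theorem 5.1, $k_\mu$ acts in degree $\nu$ by $\chi(\mu,\nu)$. For $j\in J\setminus X$, the degrees of $V'_j$ are the negatives of those of $V_j$. For $j\notin J$, $V'_j$ is the top component of $\operatorname{ad}(\mathbf f_J)x_j$ for the grading by $\Gamma/\mathbb ZX$.

A homogeneous vector of minimal height in $V'_j$ is skew-primitive in $H'$ and generates $V'_j$ over $L$. Its degree is $\gamma_j$. The pairing is nondegenerate on the coinvariants for $\mathbb F\Gamma$, by (2.3). Hence $H'$ is of diagonal type with matrix $\mathbf q'$.

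Next put $w=-\theta\tau$. This map is the identity modulo $\mathbb ZX$, and it sends $\alpha_i$ to $-\alpha_{\tau i}$ for $i\in X$. Grade $H^\vee$ as in the proof of Theorem 3.3. Then $\vartheta$ sends degree $w\nu$ to degree $\nu$, and it maps $R_X$ onto $S(R_X)$. So the character of $R_X$ is $w$-invariant.

Let $R_J$ be the right coinvariants of $H\to\mathbf f_J\#\mathbb F\Gamma$. Since $R_X=R_J\,(R_X\cap\mathbf f_J)$, the character of $R_J$ is also $w$-invariant. So the set of degrees of each $V'_j$ is $w$-stable. As $w$ reverses the order on a coset of $\mathbb ZX$, it sends $\gamma_j$ to the top degree of $V'_j$. Thus $(\mathbf q',X,\tau)$ is a Satake datum with the same $\theta$.

The character $\zeta\circ\mathbf T_J$ of $Z'^{\,\imath}$ agrees with $\zeta$ on $Z_0$. It vanishes on each $V'_j$, by Theorem 3.3(2) and (3.1), and hence on $Z'_1$. Lemmas 6.1 and 6.2 therefore identify $Z'^{\,\imath}$ with a flat algebra $\mathcal B_{\mathbf c'}$.

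Transporting $\mathbf T_J$ along the two identifications gives the required isomorphism. It is the identity on $\mathcal B_0$, so it descends by the last assertion of Lemma 6.2. Theorem 4.2 and Corollary 4.3 apply because it comes from a reflection of Nichols data. ∎
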